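\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\s}{\sigma}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\tr}{{\rm t}}
\newcommand{\ov}{\overline}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
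\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The degree of the superoptimal approximant]{\bf The degree of the superoptimal approximant of a rational matrix function of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an $m\times n$ rational matrix function of McMillan degree $k$ that has poles in the unit disk and none on the unit circle. We show that the largest possible degree of its superoptimal analytic approximant $\A\Phi$ is exactly $(k-1)+(k-2)+\dots+(k-\rho)$, where $\rho=\min\{m,n,k\}$. For $m=n=2$ this is a theorem of Peller and Vasyunin. We also find all the values that $\deg\A\Phi$ can take when the superoptimal singular values are prescribed. Finally, we prove that the maximum is attained by almost every function of degree $k$ whose poles lie in the disk.
\end{abstract}

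\maketitle

\section{\bf Introduction}

A continuous function $\varphi$ on the unit circle $\T$ has exactly one nearest point $\A\varphi$ in the space $H^\infty$ of bounded analytic functions in the disk $\dd$. If $\varphi$ is rational of degree $k$ and $\varphi\notin H^\infty$, then $\A\varphi$ is rational of degree at most $k-1$ (see \cite{Pe}, Ch.~7, \S\,1).

A matrix function usually has many nearest points. Young \cite{Y} proposed to choose among them by minimizing all the singular values $s_0\ge s_1\ge\cdots$ of the error in turn.

\medskip

{\bf Definition.} Let $\Phi$ be a continuous $m\times n$ matrix function on $\T$. A bounded analytic matrix function $F$ is a {\it superoptimal approximant} of $\Phi$ if it minimizes lexicographically the sequence
$$
t_j=\operatorname*{ess\,sup}_{\zeta\in\T}s_j\big(\Phi(\zeta)-F(\zeta)\big),\qquad 0\le j<\min\{m,n\}.
$$
The minimal values $t_j$ are the {\it superoptimal singular values} of $\Phi$. If $F=0$ is a superoptimal approximant, $\Phi$ is called {\it very badly approximable}.

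\medskip

Peller and Young \cite{PY1} proved that there is a unique superoptimal approximant $\A\Phi$, that the singular values of $\Phi-\A\Phi$ are constant on $\T$, and that $\A\Phi$ is rational whenever $\Phi$ is. The McMillan degree of $\A\Phi$ is the number of states needed to realize it as a linear system, and one wants to know how large it can be when $\deg\Phi=k$. The case $\Phi\in H^\infty$, in which $\A\Phi=\Phi$, is excluded from the discussion. Put
$$
D(k,r)=(k-1)+(k-2)+\dots+(k-r)=rk-\frac{r(r+1)}2,\qquad 0\le r\le k.
$$

The first estimates were obtained by Limebeer, Halikias, and Glover \cite{LHG}, who used state space methods and made additional assumptions on $\Phi$. Upper bounds of the shape $D(k,r)$ go back to that paper. Jaimoukha and Limebeer \cite{JL} gave a degree bound for the two-block problem, and Kiskiras, Jaimoukha, and Halikias \cite{KJH} gave a state space solution free of the technical assumptions of \cite{LHG}. Peller and Vasyunin \cite{PV} settled the $2\times2$ case. They proved that $\deg\A\Phi\le 2k-3=D(k,2)$ for $k\ge2$ with no additional assumptions, and they showed by an example that equality can occur. To our knowledge, the exact maximum has not been found for $\min\{m,n\}\ge3$.

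In this paper we prove that for all $m$, $n$, and $k$,
\begin{equation}\label{main}
\max\deg\A\Phi=D(k,\rho),\qquad \rho=\min\{m,n,k\}.
\end{equation}
In particular, the best bound that does not depend on the size is $k(k-1)/2$.

Let us describe the results more precisely. Let $\s_1>\dots>\s_s$ be the distinct nonzero superoptimal singular values of $\Phi$, and let $r_j$ be the number of superoptimal singular values that are at least $\s_j$. In \S\,3 we prove, without further assumptions, that
\begin{equation}\label{mult}
\deg\A\Phi\le\sum_{j=1}^s(k-r_j).
\end{equation}
This comes from a finer estimate that involves the indices of the canonical factorization of $\Phi-\A\Phi$. The proof does not use the state space results quoted above.

The main new results are the lower bounds. In \S\,4 we show that the superoptimal singular values, subject only to the necessary condition $r_s\le\rho$, and $k$ distinct poles of $\Phi$ in $\dd$ can be prescribed arbitrarily, and that $\deg\A\Phi$ can then be {\it any} integer between $0$ and the right-hand side of \eqref{mult}. The mechanism is the cancellation of poles found in \cite{PV} for $2\times2$ functions. We give a parametrization in which this cancellation becomes a condition on the ranks of residues, and so can be repeated at every level of the factorization.

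In \S\,5 we prove that the worst case is the typical one: {\it the equality $\deg\A\Phi=D(k,\rho)$ holds for all functions $\Phi$ of degree $k$ with poles in $\dd$, apart from a nowhere dense set of measure zero}. This appears to be new even for $2\times2$ functions. It should be compared with the result of \cite{PV} that $\deg\A\Phi\le\deg\Phi-2$ holds generically in another sense, namely when the unitary factors of $\Phi-\A\Phi$ are fixed and $t_1$ varies. We extend that statement to all sizes in Theorem \ref{vary}. The two results are compatible because varying $t_1$ can change the degree of $\Phi$.

The facts that we need about degrees, canonical factorizations, and realizations are gathered in \S\,2.

\section{\bf Preliminaries}

{\bf 2.1. The McMillan degree.} All rational functions below are assumed to have no poles on $\T$. We write $\cR_+$ for the rational (matrix) functions with no poles in the closed disk. For rational $F$, the symbols $\ov F$ and $F^*=\ov F^{\,\tr}$ denote the rational functions that agree on $\T$ with the complex conjugate and the adjoint of $F$. As usual, $\pp_+$ and $\pp_-$ are the Riesz projections, and $H_Ff=\pp_-Ff$ and $T_Ff=\pp_+Ff$ are the Hankel and Toeplitz operators on the vector Hardy space $H^2$.

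Let $\deg_\la F$ be the McMillan degree of the principal part of $F$ at $\la$, and put
$$
\delta(F)=\deg\pp_-F=\sum_{\la\in\dd}\deg_\la F .
$$
We use the following standard facts (see \cite{Pe}, Ch.~2, \S\,5, and \cite{PV}, \S\,2.2). We have
$$
\deg\pp_+F=\delta(F^*),\qquad \deg F=\delta(F)+\delta(F^*),\qquad \delta(F)=\rank H_F,
$$
and $\Ker H_F=\mathfrak BH^2$ for a Blaschke--Potapov product $\mathfrak B$ of degree $\delta(F)$. The function $\deg_\la$ is additive on direct sums and subadditive on sums and products. In particular, it does not increase on passing to a submatrix, and it is not changed by factors that are analytic and invertible at $\la$. At a simple pole it equals the rank of the residue.

The transformation in the following lemma is familiar in systems theory, where it exchanges some of the inputs and outputs.

\begin{lem}\label{pivot}
Let
$$
F=\begin{pmatrix}a&b\\c&e\end{pmatrix},\qquad
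F^\natural=\begin{pmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&e-ca^{-1}b\end{pmatrix},
$$
where $F$ is rational and $a$ is a square block that is invertible on $\T$. Then
$\delta(F^\natural)=\delta(F)+\wind\det a$. In particular, $\delta(a^{-1})=\delta(a)+\wind\det a$.
\end{lem}

\Pf The relation $F\binom{x_1}{x_2}=\binom{y_1}{y_2}$ is equivalent to $F^\natural\binom{y_1}{x_2}=\binom{x_1}{y_2}$. Hence
$$
\Ker H_{F^\natural}=E\Ker H_F=E\mathfrak BH^2,\qquad E=\begin{pmatrix}a&b\\0&I\end{pmatrix}.
$$
Thus $E\mathfrak B\in\cR_+$. The codimension of $E\mathfrak BH^2$ is the number of zeros of $\det E\mathfrak B$ in $\dd$, which is $\wind\det a+\delta(F)$. \bl

{\bf 2.2. Balanced matrix functions.} An $n\times n$ unitary-valued function $V=(\Up\ \ \ov\Theta)$ is called {\it $d$-balanced} if the $n\times d$ function $\Up$ and the $n\times(n-d)$ function $\Theta$ are inner and co-outer. For $d=n$ this means that $V$ is constant. The function $\Up$ determines $\Theta$ up to a constant unitary right factor (\cite{AP}, \S\,3). A rational inner function is co-outer if and only if it is left invertible in $\cR_+$.

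We use the spectral factorization theorem: a rational function that is positive definite on $\T$ equals $O^*O$ for some $O$ invertible in $\cR_+$, and a factor $O$ that is invertible in $H^\infty$ is unique up to a constant unitary left factor. For a $d\times(n-d)$ function $X$, put
$$
L_X=\begin{pmatrix}I&X\\0&I\end{pmatrix}.
$$

\begin{lem}\label{bal}
If $X$ is rational, $O$ is invertible in $\cR_+$, and $O^*O=L_X^*L_X$, then $V=OL_X^{-1}$ is $d$-balanced. Every $d$-balanced function with rational $\Up$ has this form, with $\pp_+X=0$.
\end{lem}

\Pf The function $V=OL_X^{-1}$ is unitary-valued. Its first $d$ columns are those of $O$, and the last $n-d$ rows of $V^*=L_XO^{-1}$ are those of $O^{-1}$. So $\Up$ and $\Theta$ belong to $\cR_+$ and are left invertible there.

Conversely, since the scalar ring $\cR_+$ is a principal ideal domain, $\Up$ can be completed to a function $(\Up\ \ \Gamma)$ that is invertible in $\cR_+$. Put $Z=\Gamma-\Up\Up^*\Gamma$ and write $Z^*Z=G^*G$ with $G$ invertible in $\cR_+$. For $O=(\Up\ \ \Gamma G^{-1})$ and $X=\Up^*\Gamma G^{-1}$, the function $OL_X^{-1}=(\Up\ \ ZG^{-1})$ is unitary-valued, and hence balanced. It equals $V$ for a suitable choice of the constant unitary factor in $G$. Finally, replace $O$ and $X$ by $OL_{\pp_+X}^{-1}$ and $\pp_-X$. \bl

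{\bf 2.3. Canonical factorizations.} The following theorem is the rational case of results of Alexeev and Peller \cite{AP}; see also Theorems B, D, and E in \S\,2 of \cite{PT}.

\medskip

{\bf Theorem A.} {\it A nonzero rational $m\times n$ function $\Psi$ is very badly approximable if and only if
\begin{equation}\label{can}
\Psi=\ov W\begin{pmatrix}\s U&0\\0&\Psi_1\end{pmatrix}V^*,
\end{equation}
where $V=(\Up\ \ \ov\Theta)$ and $W=(\Omega\ \ \ov\Xi)$ are $d$-balanced, $U$ is a $d\times d$ unitary-valued function with $\Ker T_{\bar zU^*}=\{0\}$, $\Psi_1$ is very badly approximable, $\|\Psi_1\|_{L^\infty}<\s$, and all these functions are rational. The superoptimal singular values of $\Psi$ are then $\s$, repeated $d$ times, followed by those of $\Psi_1$.}

\medskip

The rationality of the factors can be seen as follows. By \cite{AP}, Theorem 4.1, $\Up H^2$ and $\Omega H^2$ are the shift invariant subspaces generated by the maximizing vectors of $H_\Psi$ and $H_{\Psi^\tr}$. These vectors are rational. Hence so are $\Up$ and $\Omega$, and Lemma \ref{bal} applies. If $d=m$ or $d=n$, the block $\Psi_1$ is void and we regard it as zero.

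We call $\nu=-\wind\det U$ the {\it index} of $\s$. The Fredholm operator $T_{zU}$ is onto and has index $\nu-d$, so $\nu\ge d$. If $f\in\Ker T_U$, then $\Psi\Up f=\s\ov\Omega Uf\in H^2_-$, and so $\Up f$ is a maximizing vector of $H_\Psi$. Consequently,
\begin{equation}\label{simple}
d=\nu=1\quad\text{if $\|H_\Psi\|$ is a simple singular value of $H_\Psi$}.
\end{equation}
By Lemma \ref{bal}, we can write
\begin{equation}\label{VW}
V=OL_X^{-1},\qquad W=QL_Y^{-1},\qquad \pp_+X=0,\quad\pp_+Y=0,
\end{equation}
with $O$ and $Q$ invertible in $\cR_+$.

Applying Theorem A repeatedly, we obtain functions $\Psi_0=\Psi,\Psi_1,\dots,\Psi_s=0$. This is the {\it canonical factorization} of $\Psi$. We denote by $\s_j,d_j,\nu_j,V_j,X_j$ the objects that appear in passing from $\Psi_{j-1}$ to $\Psi_j$, and we put
$$
r_j=d_1+\dots+d_j,\qquad \vk_j=\nu_1+\dots+\nu_j,\qquad r=r_s,\qquad\vk=\vk_s.
$$
Thus $r$ is the rank of $\Psi$ on $\T$, and $r_j\le\vk_j$.

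\medskip

{\bf 2.4. Realizations.} Let $\M_k(m,n)$ be the set of $m\times n$ rational functions $\Phi$ of degree $k$ with $\pp_+\Phi=0$. We give it the norm topology of the Wiener algebra $\fW$ of absolutely convergent Fourier series. For $k\ge1$, its elements are the functions $C(zI-A)^{-1}B$, where $A$ is a $k\times k$ matrix and the triple $(A,B,C)$ is {\it stable} (the spectrum of $A$ lies in $\dd$) and {\it minimal}. Minimality means that the matrices
$$
\mathfrak C=(B,AB,\dots,A^{k-1}B),\qquad \mathfrak O=\big(C^\tr,(CA)^\tr,\dots,(CA^{k-1})^\tr\big)^\tr
$$
have rank $k$. The stable triples form a connected open set, and the nonminimal triples form a proper algebraic set. Let $\cS$ be the set of stable minimal triples.

The map $\cS\to\M_k(m,n)$ is continuous, and it is also open. Indeed, fix matrices with $L\mathfrak O=I$ and $\mathfrak CR=I$, and let $(A',B',C')$ realize a function $\Phi'$ close to $\Phi$. The entries of $\mathfrak O'\mathfrak C'$, $\mathfrak O'A'\mathfrak C'$, $\mathfrak O'B'$, and $C'\mathfrak C'$ are Fourier coefficients of $\Phi'$. So $L\mathfrak O'\mathfrak C'R$ is close to $I$, and after a change of basis we may assume that $\mathfrak C'R=I$. Then $L\mathfrak O'$, $L\mathfrak O'A'$, $L\mathfrak O'B'$, and $C'$ are close to $I$, $A$, $B$, and $C$, as required.

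It follows that the functions with $k$ distinct poles form a dense open subset of $\M_k(m,n)$, and that on this subset the poles and the residues, which have rank one, vary continuously.

\section{\bf Upper Estimates}

Throughout this section $\Psi$ is a nonzero rational very badly approximable function, written as in \eqref{can} and \eqref{VW}, and $k=\delta(\Psi)$. Since $V^*O=L_X$ and $Q^\tr\ov W=L_Y^\tr$, we have
\begin{equation}\label{schur}
Q^\tr\Psi O=\begin{pmatrix}\s U&\s UX\\ \s Y^\tr U&\s Y^\tr UX+\Psi_1\end{pmatrix}.
\end{equation}
We also note that for every square function $T$ of size $n-d$,
\begin{equation}\label{conj}
V\begin{pmatrix}\s^2I&0\\0&T\end{pmatrix}V^*
=\s^2I+O\begin{pmatrix}-X\\I\end{pmatrix}(T-\s^2I)\begin{pmatrix}0&I\end{pmatrix}O^{-1}.
\end{equation}

Both the estimates and the examples rest on the following identity.

\begin{thm}\label{ident}
We have
\begin{equation}\label{M}
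\delta(\Psi)=\nu+\delta(M),\qquad\text{where}\quad
M=\begin{pmatrix}\s^{-1}U^*&-X\\Y^\tr&\Psi_1\end{pmatrix}.
\end{equation}
\end{thm}

\Pf By \eqref{schur}, $M=(Q^\tr\Psi O)^\natural$. It remains to apply Lemma \ref{pivot}. \bl

Since $X$ and $\Psi_1$ are blocks of $M$ up to sign, induction gives
\begin{equation}\label{Xj}
\delta(X_j)\le k-\vk_j,\qquad\delta(\Psi_j)\le k-\vk_j,\qquad1\le j\le s.
\end{equation}
In particular, $r\le\vk\le k$. For earlier inequalities of this kind, see \cite{Pe}, Ch.~14, \S\S\,8 and 12, and \cite{PV}, \S\,2.3.

Let $\Psi^\dagger$ be the pointwise Moore--Penrose inverse of $\Psi$ on $\T$. It is rational, since
$\Psi^\dagger=V\diag(\s^{-1}U^*,\Psi_1^\dagger)W^\tr$.

\begin{lem}\label{MP}
$\delta(\Psi^\dagger)\le\delta(\Psi)-\vk$.
\end{lem}

\Pf We construct by induction on $s$ functions $E,F\in\cR_+$ with $r$ columns each such that, everywhere on $\T$,
$$
\Range E=(\Ker\Psi)^\perp,\qquad\Range\ov F=\Range\Psi,
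$$
and such that $a=F^\tr\Psi E$ is invertible on $\T$ with $\wind\det a=-\vk$. For the zero function these matrices are void. If $E_1,F_1,a_1$ correspond to $\Psi_1$, put $E=O\diag(I,E_1)$ and $F=Q\diag(I,F_1)$. Then
$$
V^*E=\begin{pmatrix}I&XE_1\\0&E_1\end{pmatrix},\qquad
W^*F=\begin{pmatrix}I&YF_1\\0&F_1\end{pmatrix},
$$
which shows that the ranges are as required. By \eqref{schur}, the Schur complement of the block $\s U$ in $a$ is $a_1$. So $\det a=\det(\s U)\det a_1$, and the construction is complete.

The matrix $Ea^{-1}F^\tr$ vanishes on $(\Range\Psi)^\perp$ and maps $\Psi Ex$ to $Ex$. Hence it equals $\Psi^\dagger$. By Lemma \ref{pivot},
$$
\delta(\Psi^\dagger)\le\delta(a^{-1})=\delta(a)-\vk\le\delta(\Psi)-\vk.
$$
\bl

\begin{thm}\label{upper}
Let $\Psi$ be a rational very badly approximable function with $\deg\pp_-\Psi=k>0$. Then
$$
\deg\pp_+\Psi\le k-\vk+\sum_{j=1}^{s-1}\delta(X_j)\le\sum_{j=1}^s(k-\vk_j).
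$$
\end{thm}

\Pf Let $G_s=\s_s^2I$, of the same size as $V_s$, and for $j<s$ put
$G_j=V_j\diag(\s_j^2I,G_{j+1})V_j^*$.
Descending induction on $j$ shows that $\Psi_{j-1}^*=G_j\Psi_{j-1}^\dagger$. By \eqref{conj}, $\delta(G_j)\le\delta(X_j)+\delta(G_{j+1})$, while $\delta(G_s)=0$. Therefore
$$
\deg\pp_+\Psi=\delta(G_1\Psi^\dagger)\le\sum_{j=1}^{s-1}\delta(X_j)+\delta(\Psi^\dagger).
$$
Now apply Lemma \ref{MP} and \eqref{Xj}. \bl

\begin{thm}\label{upperPhi}
Let $\Phi$ be an $m\times n$ rational function with $\deg\Phi=k$ and $\pp_-\Phi\ne0$, and let $r_1<\dots<r_s=r$ be the numbers associated with $\Phi-\A\Phi$. Then $r\le\rho=\min\{m,n,k\}$ and
$$
\deg\A\Phi\le\sum_{j=1}^s(k-r_j)\le D(k,r)\le D(k,\rho).
$$
\end{thm}

\Pf Put $\Psi=\Phi-\A\Phi$ and $k_\pm=\deg\pp_\pm\Phi$. Then $\delta(\Psi)=k_-$, so $r\le k_-\le k$. Since $\A\Phi=\pp_+\Phi-\pp_+\Psi$ and $s\ge1$, Theorem \ref{upper} gives
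$$
\deg\A\Phi\le k_++\sum_{j=1}^s(k_--r_j)\le\sum_{j=1}^s(k-r_j).
$$
The other inequalities hold because the $r_j$ are distinct integers in $[1,r]$. \bl

To conclude the section, we extend the qualitative part of Theorem 3.3 of \cite{PV} to all sizes. For $\tau\in(0,\infty)^s$, let $\Psi_{[\tau]}$ be obtained from the canonical factorization of $\Psi$ by replacing each $\s_j$ by $\tau_j$ and keeping all the other factors.

\begin{thm}\label{vary}
For all $\tau$ outside the zero set of a nonzero polynomial,
$$
\deg\pp_+\Psi_{[\tau]}\le\deg\pp_-\Psi_{[\tau]}-\vk.
$$
\end{thm}

\Pf The finite rank operator $H_{\Psi_{[\tau]}}$ depends linearly on $\tau$. So its rank takes its maximal value $k_*$ outside the zero set of a nonzero polynomial. We have $\Psi_{[\tau]}^*=\Psi_{[\tau']}^\dagger$, where $\tau'_j=1/\tau_j$. The proof of Lemma \ref{MP} does not use the order of the $\s_j$, and so $\delta(\Psi_{[\tau]}^*)\le\delta(\Psi_{[\tau']})-\vk\le k_*-\vk$. \bl

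\section{\bf Extremal Examples}

We are going to build $\Psi$ from $\Psi_1$ so that poles of $\Psi_1$ in $\dd$ disappear from $\Psi$ and become poles of $\Psi^*$. The following lemma keeps track of the poles. It is used again in \S\,5.

\begin{lem}\label{poles}
Let $\Psi$ be given by \eqref{can} and \eqref{VW}, and let $\La$ and $\Pi$ be disjoint finite subsets of $\dd$ such that
\begin{enumerate}
\item[(a)] $\La$ contains all poles of $U^*$, $X$, and $Y$ in $\dd$;
\item[(b)] each point of $\Pi$ is a pole of $U$ or of $\Psi_1$, and $\card\Pi=\delta(\Psi)$;
\item[(c)] $\Psi_1^*$ and $\Psi_1^*\Psi_1$ have no poles in $\La\cup\Pi$;
\item[(d)] either each point of $\La$ is a pole of $X$, or $\Psi_1=0$ and each point of $\La$ is a pole of $U^*$.
\end{enumerate}
Then $\Pi$ is the set of poles of $\Psi$ in $\dd$. In $\dd\setminus\La$, the functions $\Psi^*$ and $\Psi^*\Psi$ have the same poles as $\Psi_1^*$ and $\Psi_1^*\Psi_1$, respectively. Moreover,
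$$
\delta(\Psi^*)\ge\card\La+\delta(\Psi_1^*).
$$
\end{lem}

\Pf Let $z\in\dd\setminus\La$. By (a) and \eqref{VW}, the functions $V$, $V^*=V^{-1}$, $W^\tr$, and $\ov W=(W^\tr)^{-1}$ are analytic at $z$, and so is $U^*$. Hence
\begin{gather*}
\deg_z\Psi=\deg_zU+\deg_z\Psi_1,\\
\deg_z\Psi^*=\deg_z\Psi_1^*,\qquad
\deg_z(\Psi^*\Psi)=\deg_z(\Psi_1^*\Psi_1).
\end{gather*}
By (b), every point of $\Pi$ is a pole of $\Psi$, and $\Psi$ has no other poles in $\dd$. In view of (c), it remains to show that every $\la\in\La$ is a pole of $\Psi^*$.

Suppose that $\la$ is a pole of $X$, and put $T=\Psi_1^*\Psi_1$. The eigenvalues of $T$ on $\T$ are constant and less than $\s^2$. So the rational function $\det(T-\s^2I)$ is a nonzero constant. By (c), $T-\s^2I$ is analytic and invertible at $\la$, and so $X(T-\s^2I)$ has a pole at $\la$. By \eqref{conj}, $\Psi^*\Psi$ has a pole at $\la$. Since $\Psi$ is analytic at $\la$, this point is a pole of $\Psi^*$.

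If $\Psi_1=0$, then $\Psi^*=\s\Up U^*\Omega^\tr$. Since $\Up$ and $\Omega$ are left invertible in $\cR_+$, every pole of $U^*$ in $\dd$ is a pole of $\Psi^*$. \bl

For a finite set $\La\subset\dd$, put $\beta_\La=\prod_{\la\in\La}(z-\la)/(1-\bar\la z)$.

\begin{thm}\label{constr}
Let $\s_1>\dots>\s_s>0$, and let $d_j$, $\nu_j$, $a_j$, and $k$ be integers such that $\nu_j\ge d_j\ge1$, $k\ge\vk$,
$$
0\le a_j\le k-\vk_j\quad(j<s),\qquad a_s=k-\vk .
$$
Let $\Pi\subset Z$ be finite subsets of $\dd$ with $\card\Pi=k$. Then there is an $r\times r$ rational very badly approximable function $\Psi$ whose canonical factorization has the given $\s_j$, $d_j$, and $\nu_j$, and for which
$$
\deg\pp_-\Psi=k,\qquad\deg\pp_+\Psi=a_1+\dots+a_s,\qquad\delta(X_j)=a_j\quad(j<s).
$$
Moreover, the set of poles of $\Psi$ in $\dd$ is $\Pi$, and $\Psi^*$ and $\Psi^*\Psi$ have no poles in $Z$.
\end{thm}

\Pf We use induction on $s$ and write $\s,d,\nu,a$ for $\s_1,d_1,\nu_1,a_1$. Choose a set $\La\subset\dd\setminus Z$ of $a$ points. Split $\Pi$ into disjoint sets $\Pi_1,\dots,\Pi_d,\Pi'$, where $\Pi_1$ has $a+\nu-d+1$ points, $\Pi_2,\dots,\Pi_d$ have one point each, and $\Pi'$ has $k-\nu-a$ points. Put
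$$
u=\beta_\La/\beta_{\Pi_1},\qquad U=\diag\big(u,1/\beta_{\Pi_2},\dots,1/\beta_{\Pi_d}\big).
$$
All the diagonal entries have negative winding numbers. So $\Ker T_{\bar zU^*}=\{0\}$, and clearly $\wind\det U=-\nu$. If $s=1$, then $\Pi'$ is empty and $\Psi=\s U$ has the required properties.

Let $s>1$. Apply the inductive hypothesis to the data with $j\ge2$, with $k-\nu$, $\La\cup\Pi'$, and $\La\cup Z$ in place of $k$, $\Pi$, and $Z$. We obtain a function $\Psi_1$ with $\delta(\Psi_1)=k-\nu$ and with $k-\nu$ distinct poles in $\dd$. These poles are therefore simple and have residues of rank one. For $\la\in\La$, write the residue of $\Psi_1$ at $\la$ as $y_\la x_\la$, where $y_\la$ is a column and $x_\la$ is a row. Let $\gamma_\la\ne0$ be the residue of $\s^{-1}u^*$ at $\la$, and let $e$ be the first basis vector of $\C^d$. Put
$$
X=-\sum_{\la\in\La}\frac{\gamma_\la\,e\,x_\la}{z-\la},\qquad
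Y^\tr=\sum_{\la\in\La}\frac{y_\la\,e^\tr}{z-\la}.
$$
Then $\delta(X)=a$. Lemma \ref{bal} gives balanced functions $V$ and $W$ of the form \eqref{VW}. Define $\Psi$ by \eqref{can}. By Theorem A, it is very badly approximable.

The function $M$ in \eqref{M} has simple poles at the points of $\La\cup\Pi'$ and no other poles in $\dd$. At a point of $\Pi'$ only the block $\Psi_1$ has a pole, so the residue has rank one. At $\la\in\La$ the residue is
$$
\begin{pmatrix}\gamma_\la ee^\tr&\gamma_\la ex_\la\\y_\la e^\tr&y_\la x_\la\end{pmatrix}
=\begin{pmatrix}\gamma_\la e\\y_\la\end{pmatrix}\begin{pmatrix}e^\tr&x_\la\end{pmatrix},
$$
which also has rank one. Thus $\delta(M)=k-\nu$, and $\delta(\Psi)=k$ by Theorem \ref{ident}.

All the hypotheses of Lemma \ref{poles} now hold. The lemma gives the assertions about the poles and the inequality $\delta(\Psi^*)\ge a_1+\dots+a_s$. The opposite inequality is the first estimate of Theorem \ref{upper}. \bl

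Adding zero rows and columns to $\Psi$ only replaces the balanced factors by their direct sums with identity matrices. So such functions exist in every size $m\times n$ with $m,n\ge r$. Taking $a_j=k-\vk_j$, we see that Theorem \ref{upper} is sharp for all values of the parameters.

\begin{thm}\label{range}
Let $t_0\ge\dots\ge t_{r-1}>0$, where $1\le r\le\rho=\min\{m,n,k\}$. Let $\s_1>\dots>\s_s$ be the distinct terms of this sequence, and let $r_j$ be the number of terms that are at least $\s_j$. Let $\Pi$ be a set of $k$ points of $\dd$, and let $N$ be an integer with
$$
0\le N\le\sum_{j=1}^s(k-r_j).
$$
Then there is a function $\Phi\in\M_k(m,n)$ with set of poles $\Pi$ and nonzero superoptimal singular values $t_0,\dots,t_{r-1}$ such that $\deg\A\Phi=N$. In particular, \eqref{main} holds.
\end{thm}

\Pf Write $N=a_1+\dots+a_s$ with $0\le a_j\le k-r_j$. Let $d_j$ be the multiplicity of $\s_j$. Put $\nu_j=d_j$ for $j<s$ and $\nu_s=d_s+k-r-a_s$. Let $\Psi$ be the function of Theorem \ref{constr}, enlarged to size $m\times n$, and put $\Phi=\pp_-\Psi$. Then $\A\Phi=-\pp_+\Psi$ has degree $N$. To obtain \eqref{main}, take $r=\rho$ and distinct numbers $t_j$, and use Theorem \ref{upperPhi}. \bl

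\section{\bf The Generic Case}

In this section $m,n,k\ge1$ and $\rho=\min\{m,n,k\}$. Our aim is the following theorem.

\begin{thm}\label{generic}
There is a nonzero polynomial $p$ in the real and imaginary parts of the entries of matrices $A$, $B$, and $C$ of sizes $k\times k$, $k\times n$, and $m\times k$ with the following property. If the spectrum of $A$ lies in $\dd$ and $p(A,B,C)\ne0$, then $\Phi=C(zI-A)^{-1}B$ satisfies
$$
\deg\Phi=k\qquad\text{and}\qquad\deg\A\Phi=D(k,\rho).
$$
\end{thm}

The main step is to prove that such functions are dense. We do this by perturbing the function $M$ of Theorem \ref{ident} and reconstructing $\Phi$ from it.

\begin{lem}\label{dense}
The functions $\Phi$ for which $\|H_\Phi\|$ is a simple singular value of $H_\Phi$ are dense in $\M_k(m,n)$.
\end{lem}

\Pf The nonzero eigenvalues of $H_\Phi^*H_\Phi$ are the eigenvalues of the product of the Gramians $\sum_{j\ge0}A^jBB^*A^{*j}$ and $\sum_{j\ge0}A^{*j}C^*CA^j$. The discriminant of the characteristic polynomial of this product is real analytic on the connected set of stable triples. It suffices to show that it is not identically zero. Fix distinct points $\la_1,\dots,\la_k\in\dd$, and let the only nonzero entry of $\Phi$ be $\sum_{j=1}^k\varepsilon^j/(z-\la_j)$. Then $H_\Phi=\Gamma_1\diag(\varepsilon,\dots,\varepsilon^k)\Gamma_2$, where $\Gamma_1$ is injective, $\Gamma_2$ maps onto $\C^k$, and neither depends on $\varepsilon$. So the nonzero singular values of $H_\Phi$ have exact orders $\varepsilon,\dots,\varepsilon^k$ as $\varepsilon\to0$, and they are distinct for small $\varepsilon$. \bl

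Fix $\Phi\in\M_k(m,n)$ as in Lemma \ref{dense}, and let $\Psi=\Phi-\A\Phi$. By \eqref{simple}, the factor $U=u$ in \eqref{can} is scalar and $\wind u=-1$. By Theorem \ref{ident}, $K=\pp_-M$ belongs to $\M_{k-1}(m,n)$. We split $K$ and its perturbations into blocks as in \eqref{M}. Call a pair $(u',K')$ {\it compatible} if $u'$ is a rational unimodular function, $\wind u'=-1$, $K'\in\M_{k-1}(m,n)$, and $K'_{11}=\s^{-1}\pp_-u'^*$. Below, distances are measured in $\fW$.

\begin{lem}\label{pert}
Let $\varepsilon>0$.

{\rm(i)} Every $K'\in\M_{k-1}(m,n)$ sufficiently close to $K$ belongs to a compatible pair $(u',K')$ with $\|u'-u\|_\fW<\varepsilon$.

{\rm(ii)} For every compatible pair $(u',K')$ sufficiently close to $(u,K)$, there is $\Phi'\in\M_k(m,n)$ with $\|\Phi'-\Phi\|_\fW<\varepsilon$ such that $\Phi'-\A\Phi'$ has the form \eqref{can}, \eqref{VW} with the same $\s$ and with
$$
u',\qquad -K'_{12},\qquad K'_{21},\qquad K'_{22}-\A K'_{22}
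$$
in place of $U$, $X$, $Y^\tr$, and $\Psi_1$.
\end{lem}

\Pf We use the theorem of Graves \cite{Gr}: if a $C^1$ map between real Banach spaces has a surjective derivative at a point, then the image of every neighborhood of this point is a neighborhood of its image. Put $\fW_\pm=\pp_\pm\fW$.

(i) Consider the map $\psi\mapsto\pp_-(u^*e^{i\psi})$ from the space of real functions in $\fW$ to $\fW_-$. Its derivative at $0$ is $\psi\mapsto i\pp_-(u^*\psi)$. Since $u$ is a quotient of finite Blaschke products and $\wind u=-1$, we have $u=\bar z\bar h/h$ with $h$ invertible in $\cR_+$. Given $g\in\fW_-$, put
$$
\chi=2\operatorname{Re}\pp_-(\bar zh^{-2}g),\qquad\psi=|h|^2\chi .
$$
Then $\chi-\bar zh^{-2}g\in\fW_+$, and so $\pp_-(u^*\psi)=\pp_-(zh^2\chi)=g$. Thus the derivative is surjective, and there is a small real $\psi$ such that $u'=ue^{-i\psi}$ satisfies $\pp_-u'^*=\s K'_{11}$. Since $K'_{11}$ is rational, $\beta u'^*$ belongs to the disk algebra for some finite Blaschke product $\beta$. Being unimodular on $\T$, it is itself a finite Blaschke product. So $u'$ is rational.

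(ii) The map $G\mapsto G^*G$ takes matrix functions in $\fW_+$ to self-adjoint matrix functions in $\fW$. Its derivative at $O$ is
$$
G\mapsto O^*\big(GO^{-1}+(GO^{-1})^*\big)O,
$$
which is surjective. Hence for $X'=-K'_{12}$ there is $O'\in\fW_+$ close to $O$ with $O'^*O'=L_{X'}^*L_{X'}$. It is invertible in $\fW_+$, and by the uniqueness of spectral factors it is invertible in $\cR_+$. By Lemma \ref{bal}, $V'=O'L_{X'}^{-1}$ is balanced, and it is close to $V$. In the same way $Y'=(K'_{21})^\tr$ gives a balanced function $W'$ close to $W$.

Put $\Psi_1'=K'_{22}-\A K'_{22}$. The number $\|\Psi_1'\|_{L^\infty}=\|H_{K'_{22}}\|$ is close to $\|H_{K_{22}}\|=\|\Psi_1\|_{L^\infty}$, and so it is less than $\s$. By Theorem A,
$$
\Psi'=\ov{W'}\diag(\s u',\Psi_1')V'^*
$$
is very badly approximable. By Theorem \ref{ident}, $\delta(\Psi')=1+\delta(K')=k$. Put $\Phi'=\pp_-\Psi'$, so that $\Psi'=\Phi'-\A\Phi'$. The function $\ov{W'}\diag(0,R)V'^*=\Xi'R\,\Theta'^\tr$ is analytic whenever $R$ is. Therefore
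$$
\Phi'=\pp_-\big(\ov{W'}\diag(\s u',K'_{22})V'^*\big).
$$
The same formula without primes holds for $\Phi$, and so $\Phi'$ is close to $\Phi$. \bl

{\bf Definition.} A function $\Phi\in\M_k(m,n)$ is {\it extremal} if $\deg\A\Phi=D(k,\rho)$, $\Phi$ has $k$ distinct poles, and for $\Psi=\Phi-\A\Phi$ none of these points is a pole of $\Psi^*$ or of $\Psi^*\Psi$.

\begin{lem}\label{extr}
The extremal functions are dense in $\M_k(m,n)$.
\end{lem}

\Pf We use induction on $\rho$. It suffices to approximate a function $\Phi$ as in Lemma \ref{dense}. Let $(u,K)$ be as above. We perturb this pair in two steps.

First, approximate $K$ by a function
$$
K'=\sum_{\la\in\La}\frac{y_\la x_\la}{z-\la},\qquad\La\subset\dd,\quad\card\La=k-1,
$$
where all coordinates of the columns $y_\la$ and the rows $x_\la$ are nonzero. If $\rho=1$, then $K'_{22}$ is zero or void. If $\rho>1$, then $K'_{22}\in\M_{k-1}(m-1,n-1)$, and by the inductive hypothesis it can be approximated by extremal functions. By \S\,2.4, these are obtained by small changes of the points $\la$ and of the coordinates of $y_\la$ and $x_\la$ other than the first. So we may assume that $K'_{22}$ is extremal. In both cases put $\Psi_1'=K'_{22}-\A K'_{22}$. Then $\Psi_1'^*$ and $\Psi_1'^*\Psi_1'$ have no poles in $\La$, and
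$$
\delta(\Psi_1'^*)=D(k-1,\rho-1).
$$
By Lemma \ref{pert}\,(i), there is a compatible pair $(u',K')$ with $u'$ close to $u$. The poles of $u'^*$ in $\dd$ are simple and form the set $\La$. Since $\wind u'=-1$, we have $u'=\beta_\La/\beta$, where $\beta$ is a Blaschke product of degree $k$ with no zeros in $\La$.

Second, move the zeros of $\beta$ slightly so that they form a set $\Pi$ of $k$ distinct points that avoids $\La$ and the poles of $\Psi_1'^*$ and $\Psi_1'^*\Psi_1'$. Let $\tilde\beta$ be the resulting Blaschke product, and put $u''=\beta_\La/\tilde\beta$. Let $K''$ be obtained from $K'$ by multiplying the first coordinate of each $y_\la$ by $\tilde\beta(\la)/\beta(\la)$. Then $(u'',K'')$ is a compatible pair, $K''_{22}=K'_{22}$, and the pair is as close to $(u,K)$ as we please.

Let $\Phi''$ be the function close to $\Phi$ that is given by Lemma \ref{pert}\,(ii). The function $\Psi''=\Phi''-\A\Phi''$ and the sets $\La$ and $\Pi$ satisfy the hypotheses of Lemma \ref{poles}; in (d), the first alternative holds if $\rho>1$ and the second if $\rho=1$. Hence the set of poles of $\Phi''$ is $\Pi$, the functions $\Psi''^*$ and $\Psi''^*\Psi''$ have no poles in $\Pi$, and
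$$
\deg\A\Phi''=\delta(\Psi''^*)\ge k-1+D(k-1,\rho-1)=D(k,\rho).
$$
By Theorem \ref{upperPhi} equality holds, and so $\Phi''$ is extremal. \bl

{\bf Proof of Theorem \ref{generic}.} Put $D=D(k,\rho)$. If $D=0$, then $\deg\A\Phi=D$ on all of $\cS$ and there is nothing to prove, so let $D>0$. Let $\mathcal G$ be the set of triples in $\cS$ for which $\deg\A\Phi=D$. By Lemma \ref{extr} and \S\,2.4, $\mathcal G$ is dense in $\cS$. We claim that it is semialgebraic.

The functions in $\cR_+$ of degree at most $D$ are the functions
$$
F=F_0+zC_0(I-zA_0)^{-1}B_0,
$$
where $F_0$ is constant, $A_0$ has size $D\times D$, and the triple $(A_0,B_0,C_0)$ is stable. Such a function has degree $D$ if and only if the triple is minimal. By Theorem \ref{upperPhi}, $\A\Phi$ belongs to this family. So it is the only function in the family that minimizes the sequence $\big(\max_{\zeta\in\T}s_j(\Phi(\zeta)-F(\zeta))\big)_j$ lexicographically over the family. Thus $(A,B,C)\in\mathcal G$ if and only if $(A,B,C)\in\cS$ and some minimizer has a minimal triple. This is a first order condition over the real field, and the claim follows from the Tarski--Seidenberg theorem (\cite{BCR}, Ch.~2).

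Consequently, the stable triples that do not belong to $\mathcal G$ form a semialgebraic set with empty interior. Every such set lies in the zero set of a nonzero polynomial (\cite{BCR}, \S\,2.8). \bl

\begin{cor}
The inequality $\deg\A\Phi\le\deg\Phi$ holds for all $m\times n$ rational functions of degree $k$ if and only if $\min\{m,n\}=1$ or $k\le3$. In all other cases it fails for $\Phi=C(zI-A)^{-1}B$ for almost every stable triple $(A,B,C)$.
\end{cor}

\Pf If $\rho=1$ or $k\le3$, then $D(k,\rho)\le k$. Otherwise $D(k,\rho)\ge2k-3>k$. Apply Theorems \ref{upperPhi} and \ref{generic}. \bl

\end{document}
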